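\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
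\newcommand{\OO}{\mathbb{O}}
\newcommand{\Op}{\mathfrak{Op}}
\newcommand{\Opm}{\mathfrak{Op}^{\mathrm{min}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Duality for opers of minimal $p$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dormant opers do not exist when the characteristic $p$ is smaller than the Coxeter number. In every very good characteristic we consider instead the opers whose $p$-curvature is as small as possible, and we determine all canonical maps between their moduli. For $\fsl_n$ and $\fsl_m$ a canonical isomorphism exists if and only if $n\equiv\pm m \pmod p$, and it is unique up to taking the dual oper. We give the complete list of such isomorphisms for all simple Lie algebras. For $\mathrm{GL}_n$ we also prove a duality with no restriction on the $p$-curvature.
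\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper extends the duality for dormant opers to all ranks and to small characteristics, and determines all dualities of the same kind. For special linear Lie algebras the outcome is
\[
\text{\fbox{\it minimal $\fsl_n$-opers}}\ \rightleftharpoons\ \text{\fbox{\it minimal $\fsl_m$-opers}}
\quad\Longleftrightarrow\quad n\equiv\pm m \pmod p .
\]
Here an oper is called \emph{minimal} if its $p$-curvature is as small as the oper condition allows. For $n<p$ this means that it is dormant.

\subsection*{0.1}
An oper on a curve of characteristic $p>0$ is \emph{dormant} if its $p$-curvature is zero. These objects were studied by S.~Mochizuki \cite{Moc} for $\fsl_2$, by K.~Joshi and C.~Pauly \cite{JP} for $\fsl_n$, and by Y.~Wakabayashi \cite{Wak2} for general Lie algebras and pointed stable curves. In \cite[Theorems A and B]{Wak1}, Wakabayashi identified the moduli of dormant $\fsl_n$-opers and of dormant $\fsl_{p-n}$-opers for $1<n<p-1$. He also showed that there is only one dormant $\fsl_{p-1}$-oper, which generalizes a theorem of Y.~Hoshi \cite{Hos}. He later extended the duality to dormant opers of higher level \cite{Wak3}, and to the pair $\fso_{2l+1}$, $\fsp_{p-2l-1}$ \cite{Wak4}.

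All these results assume that the $p$-curvature vanishes. The leading term of the $p$-curvature of a $\g$-oper is the $p$-th power $f^{[p]}$ of a regular nilpotent element $f$, and $f^{[p]}\neq0$ when $p$ is less than the Coxeter number. In that range there are no dormant $\g$-opers. The results above also leave open whether the duality is unique, and which other pairs of Lie algebras admit one.

\subsection*{0.2}
We now state the results. Let $k$ be an algebraically closed field of characteristic $p$, and $G$ an adjoint simple group over $k$ with Lie algebra $\g$. We always assume that $p$ is \emph{very good} for $G$. This means $p\nmid n$ for $\fsl_n$, $p\geq3$ in types $B$, $C$, $D$, $p\geq 5$ in types $G_2$, $F_4$, $E_6$, $E_7$, and $p\geq7$ in type $E_8$.

A $\g$-oper is \emph{minimal} if its $p$-curvature takes values in the closure of the orbit of $f^{[p]}$. Write $\Opm_\g(X)$ for the set of isomorphism classes of minimal $\g$-opers on a family $X/S$ of pointed nodal curves, proper or not. A \emph{canonical map} $\Opm_\g\to\Opm_{\g'}$ is a collection of maps $\Opm_\g(X)\to\Opm_{\g'}(X)$ compatible with base change in $S$ and with \'etale pull-back in $X$. Thus a canonical isomorphism gives, for each pointed stable curve over $S$, an isomorphism of moduli functors over $S$. It automatically respects the decomposition according to radii (cf.\ \S\,\ref{ss:radii}).

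\begin{intthm}\label{A}
Let $n,m\geq2$ be integers prime to $p$. A canonical isomorphism $\Opm_{\fsl_n}\cong\Opm_{\fsl_m}$ exists if and only if $n\equiv\pm m\pmod p$. It is then unique if $n\equiv\pm1,\pm2 \pmod p$. Otherwise there are exactly two, and they differ by passing to the dual oper.
\end{intthm}

The existence assertion for $n+m=p$ is \cite[Theorem A]{Wak1}. To state the result for all types, write $\g\sim\g'$ if $\Opm_\g$ and $\Opm_{\g'}$ are canonically isomorphic, and $\g\sim0$ if $\Opm_\g(X)$ is always a single point. Put $\fo_n:=\fso_n$ for $n$ odd and $\fo_n:=\fsp_n$ for $n$ even. Thus $\fsl_1=\fo_0=\fo_1=0$, $\fo_2=\fo_3=\fsl_2$ and $\fo_4=\fo_5$.

\begin{intthm}\label{B}\leavevmode
\begin{itemize}
\item[(i)] The equivalence relation $\sim$ is generated by
\[
\fsl_n\sim\fsl_m\ \text{ and }\ \fo_n\sim\fo_m\quad(n\equiv\pm m \bmod p),\qquad
\fso_{2l}\sim\fso_{2l-1}\quad(l\geq4,\ 2l>p),
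\]
together with the following relations.
\[
\begin{array}{c|c|c|c}
p&\sim0&\sim\fsl_2&\text{others}\\ \hline
5&&G_2,F_4,E_6,E_7&\\
7&G_2,E_7&F_4,E_6,E_8&\\
11&&G_2,F_4,E_7,E_8&E_6\sim\fso_{10}\\
13&F_4,E_6&E_7,E_8&G_2\sim\fso_{12}\\
17&&&E_7\sim G_2,\quad E_8\sim F_4\sim\fso_{16}\\
19&E_7&E_8&F_4\sim G_2\\
23&&&E_8\sim E_7\\
31&E_8&&
\end{array}
\]
\item[(ii)] Every pointed stable curve carries exactly one minimal $\g$-oper if and only if $p\leq3$ or $p$ divides the Dynkin index of the principal $\fsl_2$ in $\g$.
\end{itemize}
\end{intthm}

For $\fsl_n$ the index is $(n^3-n)/6$, so (ii) contains \cite[Theorem B]{Wak1}. As an instance of (i), there are no dormant $E_8$-opers in characteristic $23$, but the minimal ones correspond to the dormant $E_7$-opers.

Both theorems come from a description of all canonical maps. In it, $f$ may be any distinguished nilpotent element, and $\Opm_{\g,f}$ denotes the functor of minimal opers of type $f$ (cf.\ \S\,\ref{ss:opers}). The Jordan blocks of $\ad f$ of size less than $p$ carry a truncated bracket. We call the resulting algebra the \emph{core} of $(\g,f)$ (cf.\ Definition \ref{d:core}).

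\begin{intthm}\label{C}
Canonical maps $\Opm_{\g,f}\to\Opm_{\g',f'}$ correspond bijectively, and compatibly with composition, to morphisms from the core of $(\g,f)$ to the core of $(\g',f')$.
\end{intthm}

Non-regular $f$ provide partners for dormant $\fso_{2l}$-opers, and for minimal $E_8$-opers in characteristic $29$ (cf.\ Corollary \ref{c:nonreg}).

For $\mathrm{GL}_n$ the condition on the $p$-curvature can be removed altogether. Let $\cB$ be a line bundle on $X$, and let $\chi(y)=y^m+a_1y^{m-1}+\dots+a_m$, where $m\geq1$ and $a_i$ is a horizontal section of $\Omega^{\otimes pi}$. Write $\Op_{n,\cB,\chi}(X)$ for the set of $\mathrm{GL}_n$-opers generated by $\cB$ whose $p$-curvature is annihilated by $\chi$ (cf.\ \S\,\ref{s:GL}). Every $\mathrm{GL}_n$-oper lies in such a set.

\begin{intthm}\label{D}
For every prime $p$ and $0\leq n\leq mp$ there is a canonical involutive bijection
\[
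\Op_{n,\cB,\chi}(X)\cong\Op_{mp-n,\cB^\star,\chi^\star}(X),
\]
where $\cB^\star:=\Omega^{\otimes(mp-1)}\otimes\cB^\vee$ and $\chi^\star(y):=(-1)^m\chi(-y)$.
\end{intthm}

\subsection*{0.3}
The core is a Lie algebra in the Verlinde category $\mathrm{Ver}_p$. When $f$ is regular and $p$ exceeds the Coxeter number, it is the Lie algebra studied by K.~Coulembier, P.~Etingof and J.~Newton \cite{CEN}. They classified the equivalences between the associated tensor categories, and in that range the isomorphisms of cores in \S\,\ref{s:dual} are the Lie algebra form of their list. Newton \cite{New} classified simple algebras of this kind of length at most three. The connection with opers is made here by reducing a minimal oper to the centralizer of $f^{[p]}$, and then applying the gauge fixing of Drinfeld and Sokolov \cite{DS}, \cite{BD} in this non-reductive group. Theorem \ref{D} is independent of the rest and much easier; its proof adapts the construction of \cite[\S\,4]{Wak1}.

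The non-existence assertions above concern canonical maps. They do not exclude accidental isomorphisms over a particular curve. We do not treat primes that are not very good, or non-minimal $p$-curvature, outside Theorem \ref{D}.

\section{Preliminaries}

In this section we fix notation for curves and groups.

\subsection{}
A \emph{curve} is a flat, finitely presented morphism of $k$-schemes $X\to S$ whose geometric fibers are reduced curves with at most nodes. It is equipped with a marking, that is, a relative effective divisor in the smooth locus which is \'etale over $S$. \'Etale morphisms of curves are required to pull back the marking to the marking. Let $\Omega$ be the relative dualizing sheaf twisted by the marking. Its dual $\cT$ is the sheaf of logarithmic derivations. The smooth unmarked locus is schematically dense in $X$.

A \emph{frame} is a local generator $\partial$ of $\cT$. It satisfies $\partial^p=c\,\partial$ for a function $c$ with $\partial c=0$. If $\partial=d/dt$ for an \'etale coordinate $t$, then $c=0$.

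\subsection{}
Let $f\in\g$ be a distinguished nilpotent element, for instance a regular one. We use the following standard facts in very good characteristic (cf.\ \cite[\S\S\,2, 4, 5]{Jan}, \cite{Pre}).
\begin{itemize}
\item There is a nondegenerate invariant symmetric form $\kappa$ on $\g$, and the tangent space at $x$ to the orbit of a nilpotent element $x$ is $[\g,x]$.
\item There is a cocharacter $\lambda$ of $G$ whose grading $\g=\bigoplus\g_i$ satisfies $f\in\g_{-1}$ and $\ker(\ad f)\subseteq\g_{<0}$. Namely, $-2\lambda$ is a cocharacter associated with $f$.
\end{itemize}
We fix $\lambda$. By duality, $\ad f:\g_{i+1}\to\g_i$ is surjective for $i\leq0$. Put $h:=2\,d\lambda(1)$, and let $e\in\g_1$ be the element with $[e,f]=h$. Put
\[
\psi:=f^{[p]}\in\g_{-p},\qquad \OO:=\Ad(G)\psi,\qquad \z:=\ker(\ad\psi)=\ker(\ad f)^p .
\]
The reduced closure $\overline{\OO}$ is a cone, and $\z$ is a graded restricted subalgebra containing $f$.

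For $i\geq 1$ let $U_i$ be the product of the root subgroups of degree $\geq i$, and put $U:=U_1$. For a $k$-algebra $R$, taking the \emph{leading term} is a surjection $U_i(R)\to\g_i\otimes R$ with kernel $U_{i+1}(R)$. If $g\in U_i(R)$ has leading term $\xi$, then $\Ad g-1-\ad\xi$ raises degrees by more than $i$. Also $(\partial g)g^{-1}\in\g_{\geq i}\otimes R$ for each derivation $\partial$ of $R$.

\begin{lemma}\label{l:orbit}
Let $R$ be a $k$-algebra and $i\geq1$.
\begin{itemize}
\item[(i)] If $x\in\overline{\OO}(R)$ and $x-\psi\in\g_{\geq i-p}\otimes R$, then $\Ad(g)x=\psi$ for some $g\in U_i(R)$.
\item[(ii)] The leading terms of the elements of $U_i(R)$ fixing $\psi$ are exactly the elements of $\z_i\otimes R$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $y$ be the component of $x$ of degree $i-p$. The element
\[
s^p\Ad(\lambda(s))x=\psi+s^iy+\cdots\in\g\otimes R[s]
\]
lies in $\overline{\OO}(R[s^{\pm1}])$, hence in $\overline{\OO}(R[s])$. The coefficient of $s^i$ in the equations of $\overline{\OO}$ shows that $y\in[\g,\psi]\otimes R$. So $y=[\xi,\psi]$ with $\xi\in\g_i\otimes R$. An element of $U_i(R)$ with leading term $-\xi$ removes $y$, and we continue with $i+1$.

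(ii) The leading term of an element fixing $\psi$ commutes with $\psi$. Conversely, let $g\in U_i(R)$ have leading term in $\z_i\otimes R$. Then $\Ad(g)\psi-\psi$ has degrees $>i-p$. By (i) we can correct $g$ by an element of $U_{i+1}(R)$.
\end{proof}

\subsection{}\label{ss:exp}
We shall need a truncated exponential. There is $\gamma(\xi)\in U(k[\xi])$ such that
\[
\Ad\gamma(\xi)\equiv\sum_{i<p}\frac{(\xi\ad e)^i}{i!},\qquad \frac{d\gamma}{d\xi}\,\gamma^{-1}\equiv e ,
\]
modulo operators raising degrees by at least $p$, and modulo $\g_{\geq p}$, respectively. To see this, lift $G$, $\lambda$, $e$ to the Witt ring $W$ of $k$, and write $\exp(\xi e)$ over $W[1/p]$ as an ordered product of root elements. The terms of degree $<p$ in the Campbell--Hausdorff series have $p$-integral coefficients. Hence the coordinates belonging to roots of degree $<p$ lie in $W[\xi]$. Delete the other factors and reduce modulo $p$.

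\section{Cores}

In this section we define the core of $(\g,f)$ and prove a nonvanishing lemma. The lemma will allow us to recover the bracket of the core from the moduli of opers.

\subsection{}
By a \emph{module} we mean a finite-dimensional graded $k[f]$-module, with $f$ of degree $-1$. Morphisms preserve degrees, and $f$ acts on tensor products by the Leibniz rule. Thus $\g$ is a module via $\ad f$, and its bracket is a morphism.

Every module is a direct sum of \emph{blocks}. A block of type $[-a,b]$ has a basis $v,fv,\dots,f^{a+b}v$, where the \emph{top} $v$ has degree $b$ and the \emph{bottom} $f^{a+b}v$ is killed by $f$. It is \emph{small} if its size $a+b+1$ is less than $p$. A sum of blocks inside a module is direct if and only if their bottoms are linearly independent. For a block $B$ of type $[-a,b]$ and a module $Y$, we have
\begin{equation}\label{e:obs}
\Hom(Y,B)\neq0\ \Rightarrow\ Y_{-a}\neq0,\qquad \Hom(B,Y)\neq0\ \Rightarrow\ Y_b\neq0 .
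\end{equation}
Every block of $\g$ has $a,b\geq1$. In particular $\g$ has no small block if $p\leq3$.

\begin{lemma}\label{l:blocks}\leavevmode
\begin{itemize}
\item[(i)] A block of $\g$ of type $[-a,b]$ satisfies $(a+b+1)(b-a)\equiv0\pmod p$. Hence a small block has type $[-j,j]$ with $1\leq j\leq(p-3)/2$.
\item[(ii)] If $\g$ has a small block, then $\g$ has a decomposition into blocks such that $\langle e,h,f\rangle$ is one of them and every small block is stable under $\ad e$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On a block $B$, the operator $\ad h$ is the commutator of $\pr_B\circ\ad e$ and $\ad f$. So its trace $(a+b+1)(b-a)$ vanishes.

(ii) Start from any decomposition, and let $V$ be a small block of type $[-j,j]$. The morphism $\g\to\End_k(V)$, $x\mapsto\pr_V\circ\ad x|_V$, does not kill $h$. So there is a block $B$, of type $[-a,b]$ say, for which the composite $\langle e,h,f\rangle\to B\to\End_k(V)$ is nonzero. By \eqref{e:obs}, $a\leq1$ and $b\leq2j\leq p-3$. Thus $B$ is small of type $[-1,1]$, the first arrow is an isomorphism, and we may replace $B$ by $\langle e,h,f\rangle$.

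Next let $x$ be the bottom of a small block of type $[-j,j]$. Then
\[
(\ad f)(\ad e)^rx=r(2j+1-r)(\ad e)^{r-1}x .
\]
So the elements $(\ad e)^rx$ with $0\leq r\leq2j$ span a block with the same type and bottom, which may replace the given one. The element $(\ad e)^{2j+1}x$ has positive degree and is killed by $\ad f$, so it is zero.
\end{proof}

We fix a decomposition of $\g$, chosen as in (ii) if there is a small block. Intersecting with $\z$ gives a decomposition of $\z$. It consists of the small blocks of $\g$ and of blocks of size exactly $p$.

\begin{defi}\label{d:core}
Let $\s_j$ be the sum of the small blocks of type $[-j,j]$, and $M_j$ its part of degree $j$. We call $j$ the \emph{label} of these blocks. The \emph{core} of $(\g,f)$ is the module $\s:=\bigoplus_j\s_j$ with the bracket
\[
\{x,y\}:=\sum_{j\,\leq\, p-2-a-b}\pr_{\s_j}[x,y]\qquad(x\in\s_a,\ y\in\s_b)
\]
and the element $\bar e$, where $\bar e:=e$ if $\s\neq0$ and $\bar e:=0$ otherwise. A \emph{morphism of cores} is a morphism of modules preserving $\{\,,\}$ and $\bar e$. We put $M:=\bigoplus_jM_j$.
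\end{defi}

By \eqref{e:obs}, a morphism of modules $\theta:\s\to\s'$ is the same as a family of linear maps $\theta_j:M_j\to M'_j$.

\subsection{}
For $1\leq j\leq(p-3)/2$ let $V_j$ be the block of type $[-j,j]$. It is an $\fsl_2$-module by the rule $ef^rv=r(2j+1-r)f^{r-1}v$. We call a triple of labels $(a,b,j)$ \emph{admissible} if $|a-b|\leq j\leq a+b$ and $a+b+j\leq p-2$. The $V_j$ are self-dual. So by \eqref{e:obs}, a nonzero morphism $V_a\otimes V_b\to V_j$ can exist only if $|a-b|\leq j\leq a+b$.

\begin{lemma}\label{l:nonvan}
Let $(a,b,j)$ be admissible, $N:=a+b+j$ and $m:=p-2-N$. Let $v$, $v'$ be the tops of $V_a$, $V_b$. A nonzero morphism $\pi:V_a\otimes V_b\to V_j$ is $\fsl_2$-equivariant, is unique up to a scalar, and satisfies
\begin{equation}\label{e:sum}
\sum_{r+s=N}(-1)^s\binom{m+r}{r}\pi(f^rv\otimes f^sv')\neq0 .
\end{equation}
\end{lemma}

\begin{proof}
Regard $\pi$ as an element of the $\fsl_2$-module $V_a^\vee\otimes V_b^\vee\otimes V_j$, whose degrees are at most $p-2$. The element $y:=e\pi$ has degree $1$ and is killed by $f$. So $fe^ry=-r(r+1)e^{r-1}y$. Since $e^{p-2}y=0$, descending induction gives $y=0$. Thus $\pi$ is equivariant.

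Put $\pi_{r,s}:=\pi(f^rv\otimes f^sv')$ for $r\leq2a$ and $s\leq2b$. For $r+s=N+1$ we have $\pi_{r,s}=0$, and applying $e$ gives
\[
r(2a+1-r)\,\pi_{r-1,s}+s(2b+1-s)\,\pi_{r,s-1}=0 .
\]
Hence there is $x\in V_j$ of degree $-j$ such that
\[
\pi_{r,s}=\frac{(-1)^s\,r!\,s!}{(2a-r)!\,(2b-s)!}\;x\qquad(r+s=N).
\]
The image of a nonzero morphism contains the bottom of $V_j$, so $x\neq0$. This also proves uniqueness.

Put $d:=a+b-j$ and $i:=2b-s$, so that $0\leq i\leq d$ and $2a-r=d-i$. We have $m+r=p-2-s$, and $(p-2-s)!\,(s+1)!=(-1)^s$ in $k$ by Wilson's theorem. So the sum \eqref{e:sum} equals
\[
\frac{x}{m!}\sum_{i=0}^d\frac{(-1)^i}{(2b+1-i)\,i!\,(d-i)!}
=\frac{(-1)^d\,x}{m!\,\prod_{i=0}^d(2b+1-i)} .
\]
All denominators are invertible, because $d\leq2b\leq p-3$.
\end{proof}

\subsection{}\label{ss:ver}
The Verlinde category $\mathrm{Ver}_p$ is the semisimplification of the category of ungraded $k[f]/(f^p)$-modules (cf.\ \cite{Ost}, \cite[\S\S\,1, 2]{New}). Let $p\geq5$, and let $J_n$ be the Jordan block of size $n$. The simple objects are $J_1,\dots,J_{p-1}$, and $J_p$ becomes zero. The object $J_{p-1}$ is invertible with symmetry $-1$, and $J_n\otimes J_{p-1}\cong J_{p-n}$. The space of maps $V_a\otimes V_b\to V_j$ in $\mathrm{Ver}_p$ is zero unless $(a,b,j)$ is admissible. In that case it is the line spanned by the morphism of Lemma \ref{l:nonvan}.

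Although $\g$ need not be killed by $f^p$, the subalgebra $\z$ is. So $\z$ has an image in $\mathrm{Ver}_p$, which is a Lie algebra there. By the facts just recalled, this image is $\s$ with the bracket $\{\,,\}$. Homomorphisms between such Lie algebras in $\mathrm{Ver}_p$ are the morphisms of modules $\s\to\s'$ preserving $\{\,,\}$.

If $f$ is regular and $\s\neq0$, then $\s_1=\langle e,h,f\rangle$, since the exponent $1$ of $\g$ has multiplicity one. An isomorphism preserving the bracket then preserves $\bar e$ automatically.

\section{Minimal opers on pointed curves}

In this section we describe minimal opers by differential equations that involve only the core.

\subsection{}\label{ss:opers}
In a frame $\partial$, an \emph{oper of type $f$} is given locally by an operator
\[
\partial+f+A,\qquad A=\textstyle\sum_iA_i\in\g_{\geq0}\otimes\cO_X ,
\]
up to conjugation by $U(\cO_X)$. To pass to the frame $\partial'=u\partial$, one multiplies the operator by $u$ and conjugates by $\lambda(u)$. This replaces $A$ by
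\begin{equation}\label{e:frame}
\textstyle\sum_iu^{i+1}A_i-(\partial u)\,d\lambda(1).
\end{equation}
An oper on $X$ is a global section of the sheaf so defined. For regular $f$ this is an isomorphism class of $\g$-opers in the usual sense (cf.\ \cite{BD}, \cite{Wak2}), and we omit $f$ from the notation.

The $p$-curvature is $\Psi:=(\partial+f+A)^{[p]}-c\,(\partial+f+A)\in\g\otimes\cO_X$. It commutes with $\partial+f+A$, and it becomes $u^p\Ad(\lambda(u))\Psi$ in the frame $u\partial$. Put $D:=\partial+\ad f$. Jacobson's formula gives
\begin{equation}\label{e:jac}
\Psi=\psi+A^{[p]}-cA-cf+D^{p-1}A+\sum_{n=2}^{p-1}\Lambda_n(A).
\end{equation}
Here $\Lambda_n(A)$ is a universal $\mathbb F_p$-linear combination of bracket monomials
\[
\beta(D^{r_1}A,\dots,D^{r_n}A),\qquad r_1+\dots+r_n=p-n .
\]
We fix such an expression once and for all. For $p$ odd we take
\begin{equation}\label{e:quad}
\Lambda_2(A)=\frac12\sum_{r+s=p-2}(-1)^s[D^rA,D^sA],
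\end{equation}
which follows from the identity $\sum_{r+s=p-2}(x+y)^ry^s=\sum_{r+s=p-2}(-1)^sx^ry^s$ over $\mathbb F_p$.

By \eqref{e:jac}, $\Psi\in\psi+\g_{>-p}\otimes\cO_X$. Contracting by $\lambda$, we see that a closed $G$-stable cone containing a value of $\Psi$ must contain $\overline{\OO}$. This explains the following terminology.

\begin{defi}
An oper is \emph{minimal} if, in each local presentation, the morphism $\Psi$ to $\g$ factors through $\overline{\OO}$. We write $\Opm_{\g,f}(X)$ for the set of minimal opers of type $f$ on $X$.
\end{defi}

If $\psi=0$, then the minimal opers are the dormant ones.

\subsection{}
Let $C\subseteq\z_{\geq0}$ be the span of the tops $v_B$ of those blocks $B$ of $\z$ whose top has degree $\geq0$. Then $M\subseteq C$, and $\z_{i-1}=C_{i-1}\oplus[f,\z_i]$ for $i\geq1$.

\begin{prop}\label{p:normal}
In a given frame, a minimal oper has a unique presentation with $A\in C\otimes\cO_X$ and $\Psi=\psi$.
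\end{prop}

\begin{proof}
By Lemma \ref{l:orbit} (i) we can arrange locally that $\Psi=\psi$. Since $\Psi$ commutes with $\partial+f+A$, it follows that $A\in\z_{\geq0}\otimes\cO_X$. An element of $U_i(\cO_X)$ with leading term $\xi$ adds $[\xi,f]$ to $A_{i-1}$ and does not change the lower components. By Lemma \ref{l:orbit} (ii), we can therefore move $A_0,A_1,\dots$ successively into $C\otimes\cO_X$ while keeping $\Psi=\psi$.

Suppose that $g\in U_i(\cO_X)$ carries one such presentation to another. It fixes $\psi$, so its leading term $\xi$ lies in $\z_i\otimes\cO_X$. Also $[\xi,f]\in C\otimes\cO_X$, whence $\xi=0$. By induction $g=1$. In particular the local presentations glue.
\end{proof}

We call this presentation the \emph{normal form}. Let $w=\sum_jw_j\in M\otimes\cO_X$ be the component of $A$ in the small blocks.

\subsection{}
For any $w\in M\otimes\cO_X$, evaluate $-cf+D^{p-1}w+\sum_n\Lambda_n(w)$ using $\{\,,\}$ in place of $[\,,]$. Write its component of degree $-j$ in $\s_j$ as $f^{2j}E_j(w)$, with $E_j(w)\in M_j\otimes\cO_X$. Give $\partial^iw_a$ the \emph{weight} $i+a+1$. When $c=0$, the differential polynomial $E_j$ is homogeneous of weight $p-j$, and
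\begin{equation}\label{e:E}
E_j(w)=\partial^{p-1-2j}w_j+Q_j(w)+(\text{terms of degree}\geq3),
\end{equation}
where $Q_j$ is the quadratic term coming from \eqref{e:quad}.

\begin{thm}\label{t:eq}\leavevmode
\begin{itemize}
\item[(i)] If $\s=0$, then every curve carries exactly one minimal oper.
\item[(ii)] Let $\s\neq0$. In a given frame, passing to $w$ identifies the minimal opers with the solutions $w\in M\otimes\cO_X$ of the equations $E_j(w)=0$.
\item[(iii)] Let $\s\neq0$. In the frame $u\partial$, the element $w$ is replaced by
\begin{equation}\label{e:law}
\textstyle\sum_ju^{j+1}w_j+(\xi^2-u\,\partial\xi)\,\bar e,\qquad \xi:=\partial u/2 .
\end{equation}
\end{itemize}
\end{thm}

\begin{proof}
Let $A=\sum_Bw_Bv_B$ be any section of $C\otimes\cO_X$, and put $\Phi:=\Psi-\psi$. Then $\Phi$ lies in $\z_{>-p}\otimes\cO_X$ and commutes with $\partial+f+A$. If $\Phi\neq 0$, its lowest homogeneous component is therefore killed by $f$. So $\Phi=0$ if and only if, for every block $B$ of $\z$, the coefficient $\Phi_B$ of the bottom of $B$ vanishes.

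Let $B$ have type $[-a,b]$. If $b<0$, then $a\geq p$ and $\Phi_B=0$ automatically. Let $b\geq0$. The terms $A^{[p]}$ and $cA$ in \eqref{e:jac} have nonnegative degrees and do not contribute. Hence
\begin{equation}\label{e:PhiB}
\Phi_B=\partial^{p-1-a-b}w_B-(cf)_B+N_B ,
\end{equation}
where $N_B$ comes from the $\Lambda_n$ with $n\geq2$. Each term of $N_B$ is attached to a bracket monomial $\beta$ and to blocks $B_1,\dots,B_n$ with tops of degrees $b_1,\dots,b_n\geq0$. It is a product of derivatives of $w_{B_1},\dots,w_{B_n}$, multiplied by a matrix coefficient of the morphism
\[
\mu:=\pr_B\circ\beta:B_1\otimes\dots\otimes B_n\to B .
\]
In such a term $f$ is applied $a+\sum b_i$ times, and this number is at most $p-n$. Thus
\begin{equation}\label{e:wt}
\textstyle\sum_i(b_i+1)\leq p-a .
\end{equation}

If $B$ has size $p$, then $p-a=b+1$. So the first term of \eqref{e:PhiB} is $w_B$, and all $b_i<b$. The equations attached to the blocks of size $p$ therefore determine their coordinates $w_B$ uniquely in terms of $w$, and impose no condition on $w$. Together with Proposition \ref{p:normal}, this proves (i).

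Now let $\s\neq0$, so that $p\geq5$ and $f$ lies in a small block. Assume the equations attached to the blocks of size $p$. We prove (ii) in three steps.

\emph{Step 1. If $B$ has size $p$ and $0\leq b<(p-1)/2$, then $w_B=0$.} By induction on $b$, only terms with all $B_i$ small contribute to $N_B$. For these, $B_1\otimes\dots\otimes B_n$ has degrees at least $-\sum b_i>-b>-a$. So $\mu=0$ by \eqref{e:obs}.

\emph{Step 2. If $B$ is small with label $j$, then only terms with all $B_i$ small contribute to $N_B$.} Suppose that $B_1$, say, has size $p$. By Step 1 we may assume that every $B_i$ of size $p$ has $b_i\geq(p-1)/2$. Then \eqref{e:wt} forces $B_2,\dots,B_n$ to be small. View $\mu$ as a morphism $B_1\to B\otimes\bigotimes_{i\geq2}B_i^\vee$. The degrees of the target are at most
\[
\textstyle j+\sum_{i\geq2}b_i\leq p-2-b_1<b_1 .
\]
So $\mu=0$ by \eqref{e:obs}.

\emph{Step 3. If $B$ and all $B_i$ are small, then $\mu$ is unchanged when $[\,,]$ is replaced by $\{\,,\}$.} Draw $\beta$ as a trivalent tree, with external edges labelled $b_1,\dots,b_n,j$. By \eqref{e:wt} these labels have sum at most $p-2$. Insert $\mathrm{id}_\z=\sum_{B'}\pr_{B'}$ on each internal edge, and consider a nonzero term of the resulting expansion of $\mu$.

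Let an internal edge carry a block $B'$ of type $[-a',b']$. Let $\sigma$ be the sum of the external labels on its input side, and $\tau$ the sum of the others. By \eqref{e:obs}, $a'\leq\sigma$ and $b'\leq\tau$. So $a'+b'+1<p$. Thus $B'$ is small, with label at most $\min(\sigma,\tau)$. At any vertex, each of the three labels is now at most the sum of the external labels in its direction. Hence the three labels have sum at most $p-2$. So the term also occurs in the expansion for $\{\,,\}$.

By Steps 2 and 3, the equations $\Phi_B=0$ for small $B$ are the equations $E_j(w)=0$. This proves (ii).

For (iii), apply \eqref{e:frame} to the normal form. The $p$-curvature is still $\psi$. By Step 1 the operator becomes
\[
\textstyle u\partial+f-\xi h+\sum_ju^{j+1}w_j\quad\text{modulo degrees}\ \geq(p-1)/2 .
\]
Conjugate by the element $\gamma(\xi)$ of \S\,\ref{ss:exp}. Since $[e,M]=0$, the result is $u\partial+f$ plus the expression \eqref{e:law}, modulo degrees $\geq(p-1)/2$. Since $[e,\psi]=0$, its $p$-curvature lies in $\psi+\g_{\geq0}\otimes\cO_X$. By Lemma \ref{l:orbit} (i), an element of $U_p$ restores $\Psi=\psi$. The normalization in Proposition \ref{p:normal} then uses only $U_{(p+1)/2}$. Neither step changes the components of degree $\leq(p-3)/2$, and these contain $M$.
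\end{proof}

\subsection{}\label{ss:radii}
Let $\sigma:S\to X$ be a marked point, and choose a frame whose dual form has residue $1$ at $\sigma$. The \emph{radius} of an oper at $\sigma$ is the $U$-conjugacy class of its residue $x:=f+\sigma^*A$. For regular $f$, Kostant's theorem identifies $(f+\g_{\geq0})/U$ with $\g/\!/G$ (cf.\ \cite[\S\,3]{Ric}), so this is the radius of \cite{Wak1}, \cite{Wak2}.

For a minimal oper, the radius and $\sigma^*w$ determine each other. Indeed, $\sigma^*\circ\partial=0$ and $\sigma^*c=1$, so \eqref{e:PhiB} expresses $\sigma^*A$ in terms of $\sigma^*w$. Conversely, the residue of a normal form satisfies $x^{[p]}-x=\psi$. An element of $U$ carrying one such residue to another therefore fixes $\psi$. It is trivial by the argument of Proposition \ref{p:normal}.

The canonical maps found in the next section act linearly on $w$. Hence a canonical isomorphism restricts to isomorphisms between the loci with prescribed radii.

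\section{Canonical maps between minimal opers}

In this section we prove Theorem \ref{C}. Primes denote the objects attached to a second pair $(\g',f')$.

\subsection{}
Let $\theta:\s\to\s'$ be a morphism of cores. Then $E'_j(\theta w)=\theta E_j(w)$, and $\theta$ commutes with \eqref{e:law}. So by Theorem \ref{t:eq}, the rule $w\mapsto\theta w$ defines a canonical map
\[
\Theta_\theta:\Opm_{\g,f}\to\Opm_{\g',f'} .
\]
If $\s'=0$, there is exactly one morphism and exactly one canonical map. We assume from now on that $\s'\neq0$. In particular $p\geq5$.

Let $\cR$ be the polynomial ring over $k$ in the coordinates of all the $\partial^iw_j$. It has the derivation $\partial$, and it is graded both by weight and by polynomial degree. Let $I$ be the differential ideal generated by the coordinates of the $E_j$, taken with $c=0$.

\begin{lemma}\label{l:poly}
Let $\Theta$ be a canonical map. There are $F_j\in M'_j\otimes\cR$, homogeneous of weight $j+1$, such that $\Theta(w)_j=F_j(w)$ in every \'etale coordinate on a smooth unmarked curve. Moreover $E'_j(F)\in M'_j\otimes I$.
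\end{lemma}

\begin{proof}
Let $\cA$ be the quotient of $\cR/I$ by all elements of weight $\geq p$. The Taylor map $\varphi\mapsto\sum_{i<p}(\partial^i\varphi)\tau^i/i!$ is a ring homomorphism $\cA\to\cA[\tau]$ that carries $\partial$ to $d/d\tau$. It gives a minimal oper $w^{\mathrm{univ}}$ on $\mathbb A^1_\cA$. Let $F_j$ be a lift of the component of weight $j+1$ of $\Theta(w^{\mathrm{univ}})_j|_{\tau=0}$.

Let $w$ be a minimal oper on a smooth unmarked curve $X/S$ with \'etale coordinate $t$. By base change along $X\to S$ and a translation of $t$, it suffices to prove $\sigma^*\Theta(w)_j=\sigma^*F_j(w)$ for a section $\sigma$ with $\sigma^*t=0$.

Let $\widetilde X$ be the pull-back of $t:X\to\mathbb A^1_S$ along $(\tau,s)\mapsto s\tau$. It is a smooth curve over $S[s]$ with \'etale coordinate $\tau$. By homogeneity of the equations, $\widetilde w_j:=s^{j+1}w_j$ is a minimal oper on $\widetilde X$. Where $s$ is invertible, it is the pull-back of $w$ written in the frame $d/d\tau$. Since $s$ is not a zero divisor, we get
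\[
\Theta(\widetilde w)_j=s^{j+1}\Theta(w)_j .
\]
Modulo $s^p$, the section $\sigma$ lifts to a section of the \'etale map $\tau$. This section is an open immersion of the affine line into $\widetilde X$ over $S[s]/(s^p)$. By Taylor's formula, the restriction of $\widetilde w$ to this line is the base change of $w^{\mathrm{univ}}$ along
\[
\cA\to\cO_S[s]/(s^p),\qquad\partial^iw_a\mapsto s^{i+a+1}\sigma^*(\partial^iw_a).
\]
Apply $\Theta$, put $\tau=0$, and compare the coefficients of $s^{j+1}$. This proves the first assertion.

Applied to $w^{\mathrm{univ}}$, it shows that $E'_j(F)$ vanishes in $\cA$. As $E'_j(F)$ has weight $p-j<p$, the second assertion follows.
\end{proof}

\begin{thm}[= Theorem \ref{C}]\label{t:ff}
The assignment $\theta\mapsto\Theta_\theta$ is a bijection from the morphisms of cores $\s\to\s'$ to the canonical maps $\Opm_{\g,f}\to\Opm_{\g',f'}$.
\end{thm}

\begin{proof}
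The coordinates of $w$ are linearly independent in $\cA$, so the assignment is injective. Let $\Theta$ be a canonical map. By homogeneity, the polynomials of Lemma \ref{l:poly} have the form
\[
F_j=\theta_jw_j+P_j ,
\]
where $\theta_j:M_j\to M'_j$ is linear and $P_j$ involves only the $w_a$ with $a<j$. The $\theta_j$ define a morphism of modules $\theta:\s\to\s'$. By the same lemma we can write
\begin{equation}\label{e:ideal}
E'_j(F)=\sum_{i\geq j}\ \sum_{r=0}^{i-j}C_{i,r}\,\partial^rE_i ,
\end{equation}
with $C_{i,r}\in\Hom_k(M_i,M'_j)\otimes\cR$ of weight $i-j-r$.

\emph{Step 1. Linear terms.} By \eqref{e:E}, the linear part of the right side of \eqref{e:ideal} is $\sum_{i\geq j}C_{i,i-j}\partial^{p-1-i-j}w_i$. Comparing with the left side, we find that $P_j$ has no linear term, that $C_{j,0}=\theta_j$, and that $C_{i,i-j}=0$ for $i>j$.

\emph{Step 2. The map $\theta$ preserves the bracket.} Let $(a,b,j)$ be admissible. Consider the monomials in \eqref{e:ideal} that are a product of a derivative of $w_a$ and a derivative of $w_b$. The polynomial $P_j$ contains none, because $a+b+2>j+1$. None arises from a linear term of some $C_{i,r}$ multiplied by the linear term of $\partial^rE_i$, because that would require $a+1\leq b-j$ or $b+1\leq a-j$. Hence $Q'_j(\theta w)$ and $\theta_jQ_j(w)$ agree on these monomials.

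Define a morphism $\pi:\s_a\otimes\s_b\to\s'_j$ by
\[
\pi(x\otimes y):=\pr_{\s'_j}\bigl(\{\theta x,\theta y\}-\theta\{x,y\}\bigr).
\]
Substitute $w=\varphi v+\varphi'v'$, where $v\in M_a$, $v'\in M_b$, and $\varphi$, $\varphi'$ are differential indeterminates. By \eqref{e:quad}, the coefficient of $(\partial^{p-2-a-b-j}\varphi)\,\varphi'$ in $f^{2j}\bigl(Q'_j(\theta w)-\theta_jQ_j(w)\bigr)$ is the sum \eqref{e:sum}. So this sum vanishes for all $v$, $v'$. Lemma \ref{l:nonvan}, applied block by block, gives $\pi=0$. The brackets have no components for other triples. Thus $\theta$ preserves $\{\,,\}$, and $E'_j(\theta w)=\theta_jE_j(w)$.

\emph{Step 3. All $P_j$ vanish.} Call a coordinate of $\partial^iw_a$ \emph{free} if its weight is less than $p-a$. By \eqref{e:E}, the generators $\partial^rE_a$ of $I$ correspond bijectively to the other variables. Each generator is that variable plus nonlinear terms in variables of lower weight. Solving recursively, we obtain a retraction $\rho$ of $\cR$ onto the polynomial ring in the free variables. It kills $I$ and does not lower the polynomial degree of any monomial.

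Suppose that some $P_j$ is nonzero. Let $n\geq2$ be the least polynomial degree occurring in any of them, and choose $j$ so that the part $P_j^{(n)}$ of degree $n$ is nonzero. Then
\[
E'_j(F)-E'_j(\theta w)=\partial^{p-1-2j}P_j^{(n)}+(\text{terms of degree}>n),
\]
and the left side has coordinates in $I$. The first term on the right has weight $p-j$ and involves only $w_a$ with $a<j$. So it involves only free variables. Applying $\rho$ shows that it is zero.

However, $\partial$ is injective on polynomials that are homogeneous of degree $n$, since $0<n<p$. Indeed, let $y$ be a variable of highest differential order occurring in such a polynomial $P$. The coefficient of $\partial y$ in $\partial P$ is the partial derivative of $P$ with respect to $y$, which is nonzero. This is a contradiction.

\emph{Step 4. Conclusion.} We now have $\Theta(w)=\theta w$ in every \'etale coordinate. Take $w=0$ in the coordinate $t$ on $\mathbb G_m$, and pass to the coordinate $t^2$. In \eqref{e:law} we have $u=1/(2t)$ and $\xi^2-u\,\partial\xi=-3/(16t^4)\neq0$. Hence $\theta\bar e=\bar e'$, and $\theta$ is a morphism of cores. The maps $\Theta$ and $\Theta_\theta$ agree on the smooth unmarked locus of every curve. This locus is schematically dense, so they are equal.
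\end{proof}

\section{Duality for minimal opers}\label{s:dual}

In this section we classify the cores of regular nilpotent elements and deduce Theorems \ref{A} and \ref{B}. If $p\leq3$, all cores vanish and both theorems follow from Theorem \ref{t:eq} (i). So we assume $p\geq5$. The element $f$ is regular until \S\,\ref{ss:nonreg}.

\subsection{}
The degrees of the tops of the blocks of $\g$ are the exponents of $\g$, and the degrees of the bottoms are their negatives. Normalize $\kappa$ so that long roots have square length $2$. Then $\kappa(e,f)=\kappa(h,h)/2$ is the Dynkin index of the principal $\fsl_2$, taken modulo $p$.

\begin{lemma}\label{l:index}\leavevmode
\begin{itemize}
\item[(i)] The core is nonzero if and only if $\kappa(e,f)\neq0$.
\item[(ii)] If $\s_j\neq0$, then the component $\s_j\otimes\s_j\to\s_1$ of $\{\,,\}$ is nonzero.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\kappa(e,f)\neq0$, then $\langle e,h,f\rangle$ is an orthogonal direct summand of $\g$, hence a small block. If $\kappa(e,f)=0$, then $e$ is orthogonal to $\ker(\ad f)$, whose part of degree $-1$ is $kf$. So $e\in[f,\g]$, and $e$ is not a top. By Lemma \ref{l:blocks} (ii), $\s=0$.

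(ii) The form $\kappa$ is an isomorphism of modules $\g\to\g^\vee$. By the Krull--Schmidt theorem it is nondegenerate on the isotypic summand $\s_j$. So $\kappa(h,[x,y])=\kappa([h,x],y)$ is nonzero for some $x,y\in\s_j$. Hence the composite $\s_j\otimes\s_j\to B\to\s_1^\vee$ is nonzero for some block $B$ of $\g$. By \eqref{e:obs}, $B$ has size at most $2j+2<p$ and top degree $1$. So $B=\s_1$.
\end{proof}

\begin{lemma}\label{l:two}
Suppose that two cores both have exactly the labels $1$ and $j$, where $j\geq2$. They are isomorphic if $3j>p-2$. They are also isomorphic if $2j+3\leq p-2$ and $j(j+1)\not\equiv6\pmod p$.
\end{lemma}

\begin{proof}
Such a core is $\fsl_2\oplus V$ with $V=V_j$, and $\fsl_2$ acts in the standard way. The bracket on $V\otimes V$ is $\alpha\pi_1+\beta\pi_j$ for fixed morphisms $\pi_1$ to $\fsl_2$ and $\pi_j$ to $V$. Here $\alpha\neq0$ by Lemma \ref{l:index} (ii). Rescaling $V$ changes $(\alpha,\beta)$ into $(t^2\alpha,t\beta)$, so the core is determined by $\beta^2/\alpha$. If $3j>p-2$, then $\beta=0$.

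In general, the Jacobi identity in $\mathrm{Ver}_p$ gives $\alpha K_1+\beta^2K_j=0$, where $K_1,K_j:V^{\otimes3}\to V$ are independent of the core. This determines $\beta^2/\alpha$ provided that $K_1\neq0$ in $\mathrm{Ver}_p$.

Let $(\,,)$ be the invariant symmetric form on $V$, and $T_1,T_2,T_3$ an orthonormal basis of $\fsl_2$. Up to a nonzero scalar, $K_1$ corresponds to the form
\[
\sum_i\bigl((T_ix,y)(T_iz,u)+(T_iy,z)(T_ix,u)+(T_iz,x)(T_iy,u)\bigr).
\]
If $2j+3\leq p-2$, then $V\otimes V$ has an orthogonal direct summand $V_3$, consisting of antisymmetric tensors. Restrict $x\otimes y$ and $z\otimes u$ to it. The first term vanishes, as there is no equivariant map $V_3\to\fsl_2$. The other two each give $-(\sum_iT_ix\otimes T_iy,\,z\otimes u)$. By the Casimir eigenvalues, $\sum_iT_i\otimes T_i$ acts on $V_3$ as a nonzero multiple of $12-2j(j+1)$. Under our hypothesis the restriction is thus a perfect pairing on $V_3$, which is nonzero in $\mathrm{Ver}_p$.
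\end{proof}

\subsection{}
We first treat the classical types.

\begin{prop}\label{p:class}\leavevmode
\begin{itemize}
\item[(i)] The cores of $\fsl_n$ and of $\fo_n$ depend, up to isomorphism, only on $\pm n$ modulo $p$.
\item[(ii)] If $2l>p$, the cores of $\fso_{2l}$ and $\fso_{2l-1}$ are isomorphic. If $2l<p$, the labels of $\fso_{2l}$ are those of $\fso_{2l-1}$ together with $l-1$.
\item[(iii)] If $m\geq3$ and $2m+1\leq(p-1)/2$, the cores of $\fo_{2m}$ and $\fo_{2m+1}$ are not isomorphic.
\end{itemize}
\end{prop}

\begin{proof}
(i) Write $n=pa+b$ with $0\leq b<p$. Let $f$ be multiplication by $x$ on $J_n=k[x]/(x^n)$. The centralizer of $\psi$ in $\End_k(J_n)$ is $Z:=\End_{k[x^p]}(J_n)$. It acts on $J_n/\ker(x^{pa})=J_b$. This gives an algebra homomorphism
\[
q:Z\to\End_k(J_b)
\]
commuting with $\ad f$. Put $H:=\End_{k[x^p]}(k[x])$. Since $k[x]$ is free over $k[x^p]$, we have
\[
Z=\{T\in H\mid T(x^bk[x])\subseteq x^bk[x]\}/x^nH ,
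\]
and $q$ is surjective with kernel $x^bH/x^nH$. Under $\ad f$, the space $H$ is a free $k[f]/(f^p)$-module with basis $x^i(d/dx)^{p-1}$, $i\geq0$. So $x^bH$ and $x^nH$ are free too. Free modules over this ring are injective, so $\ker q$ is free and splits off. Hence $q$ is an isomorphism in $\mathrm{Ver}_p$.

Equip $J_n$ with the form $(\varphi,\varphi')$ given by the coefficient of $x^{n-1}$ in $\varphi(-x)\varphi'(x)$. Its skew endomorphisms form $\fo_n$. The form $(\varphi,x^{pa}\varphi')$ descends to the corresponding form on $J_b$, so $q$ commutes with taking adjoints. Next, tensoring with the invertible object $J_{p-1}$ identifies $\End_k(J_b)$ with $\End_k(J_{p-b})$ in $\mathrm{Ver}_p$. This too respects adjoints, since a nondegenerate form on a simple object is unique up to a scalar.

Thus the image of $Z$ in $\mathrm{Ver}_p$, as an algebra with involution, depends only on $\pm n$ modulo $p$. Its skew part is the core of $\fo_n$. For $p\nmid n$, the sum of its nontrivial simple summands is the core of $\fsl_n$. Now apply \S\,\ref{ss:ver}.

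(ii) The element $f$ lies in the subalgebra $\fso_{2l-1}$. A complement of this subalgebra is the vector representation, which is a single block of size $2l-1$.

(iii) In both algebras all blocks are small, and the tops are the matrix powers $e,e^3,\dots,e^{2m-1}$. Since $3+2(2m-1)\leq p-2$, we have $\{x,y\}=[x,y]$ whenever $x\in\s_1+\s_3$. So an isomorphism of cores $\theta$ satisfies $\theta\circ\ad x=\ad(\theta x)\circ\theta$ for such $x$. The elements $x$ with this property form a subalgebra. The identity $[[f,e^3],e^j]=-6j\,e^{j+2}$ shows that $\s_1+\s_3$ generates the whole Lie algebra. Thus $\fsp_{2m}\cong\fso_{2m+1}$ as Lie algebras. This is false for $m\geq3$, as their root systems differ (cf.\ \cite[Chapters II, III]{Sel}).
\end{proof}

\subsection{}
The exponents and the principal Dynkin indices of the exceptional types are as follows.
\[
\begin{array}{c|l|c}
&\text{exponents}&\text{index}\\ \hline
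G_2&1,5&28\\
F_4&1,5,7,11&156\\
E_6&1,4,5,7,8,11&156\\
E_7&1,5,7,9,11,13,17&399\\
E_8&1,7,11,13,17,19,23,29&1240
\end{array}
\]
Jordan blocks in these types have been tabulated by D.~Stewart \cite{Ste}. The small ones can be found by hand.

\begin{prop}\label{p:exc}
For $p\leq31$ the labels of the exceptional cores are the following.
\[
\begin{array}{c|c|c|c|c|c}
p&G_2&F_4&E_6&E_7&E_8\\ \hline
5&1&1&1&1&\text{(bad)}\\
7&\emptyset&1&1&\emptyset&1\\
11&1&1&1,4&1&1\\
13&1,5&\emptyset&\emptyset&1&1\\
17&1,5&1,7&1,4,7&1,5&1,7\\
19&1,5&1,5&1,4,5,8&\emptyset&1\\
23&1,5&1,5,7&1,4,5,7,8&1,7&1,7\\
29&1,5&1,5,7,11&1,4,5,7,8,11&1,5,7,9,13&1,7,13\\
31&1,5&1,5,7,11&1,4,5,7,8,11&1,5,7,9,11&\emptyset
\end{array}
\]
For $p\geq37$, every exponent of $G_2$, $F_4$, $E_6$, $E_7$ is a label. The labels of $E_8$ are $1,11$ for $p=37$, and include $1,7$ for $p\geq41$.
\end{prop}

\begin{proof}
Labels are exponents $j\leq(p-3)/2$. Suppose that $p$ exceeds the Coxeter number. Then $\psi=0$, so every block is small or has type $[-a,b]$ with $a+b=p-1$. Hence an exponent $j\leq(p-3)/2$ is a label if and only if $p-1-j$ is not an exponent. This gives all entries in that range.

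Suppose that $p$ is less than the Coxeter number. By Lemmas \ref{l:blocks} (ii) and \ref{l:index} (i), $1$ is a label except for $(E_7,7)$, where the core is zero. The other exponents $j\leq(p-3)/2$ are
\begin{gather*}
4\text{ for }(E_6,11);\qquad 5\text{ for }(E_7,13);\qquad 5,7\text{ for }(E_7,17);\\
7\text{ for }(E_8,17),\ (E_8,19),\ (E_8,23);\qquad 7,11,13\text{ for }(E_8,29).
\end{gather*}
By Lemma \ref{l:blocks} (i), the block with top degree $j$ has type $[-a,j]$, where $a$ is an exponent congruent to $j$ or $-1-j$. This forces $a=j$ for $(E_6,11)$, $(E_8,17)$, $(E_8,23)$, and for $j=7,13$ in the case $(E_8,29)$.

For the remaining cases we count the dimension of $\z$, and obtain
\begin{equation}\label{e:count}
\sum_{\text{labels }j}(p-1-2j)=p\cdot\mathrm{rank}\,\g-\dim\g+\dim\OO .
\end{equation}
For $(E_7,13)$, $(E_7,17)$, $(E_8,19)$, $(E_8,29)$ there are $2$, $1$, $3$, $1$ roots of height $-p$, respectively. They are mutually orthogonal, since neither their sums nor their differences are roots. So $\OO$ lies in the closure of the orbit $2A_1$, $A_1$, $3A_1$, $A_1$, of dimension $52$, $34$, $112$, $58$. The right side of \eqref{e:count} is accordingly at most $10$, $20$, $16$, $42$.

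In the first, third and fourth cases, the labels already found attain this bound. For $(E_7,17)$ we have $\psi\neq0$, since \eqref{e:count} is nonnegative. So the right side is exactly $20$. The labels $1$, $5$, $7$ would contribute $14$, $6$, $2$. Hence the labels are $1$ and $5$.
\end{proof}

\subsection{}
We can now prove the first two theorems of the Introduction.

\begin{proof}[Proof of Theorem \ref{B}]
(i) By Theorem \ref{t:ff}, $\g\sim\g'$ if and only if the cores are isomorphic. The classical relations hold by Proposition \ref{p:class}. A core with the single label $1$ is that of $\fsl_2$. So the first two columns of exceptional relations hold by Proposition \ref{p:exc}. The last column follows from Lemma \ref{l:two}. Its first condition covers $(p,j)=(11,4),(13,5),(17,7)$, and its second covers $(17,5),(19,5),(23,7)$.

It remains to show that there are no other relations. The listed ones reduce each classical algebra to $0$ or to one of the following:
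\begin{itemize}
\item $\fsl_b$ with $2\leq b\leq(p-1)/2$, whose labels are $1,2,\dots,b-1$;
\item $\fo_b$ with $5\leq b\leq(p-1)/2$, whose labels are the odd numbers less than $b$;
\item $\fso_{2l}$ with $4\leq l\leq(p-1)/2$, whose labels are $1,3,\dots,2t-1$ and $l-1$, where $t:=\min\bigl(l-1,\frac{p+1}2-l\bigr)$.
\end{itemize}
Only $\fsl_2$ has a single label, and only the other $\fsl_b$ have the label $2$. In the third family the multiset of labels determines $t$, and then $l$. It agrees with one from the second family only if $l-1=2t+1$. That would give $p=3l-3$, which is impossible. So the only members with equal labels are $\fo_{2m}$ and $\fo_{2m+1}$, and Proposition \ref{p:class} (iii) separates these.

An exceptional core has neither $2$ nor $3$ as a label. So it can match a classical one only if its set of labels is $\emptyset$, $\{1\}$ or $\{1,(p-3)/2\}$. By Proposition \ref{p:exc}, all these matches appear in the statement. So do all coincidences between the labels of two exceptional types.

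(ii) If $p$ divides the index, apply Lemma \ref{l:index} (i) and Theorem \ref{t:eq} (i). Otherwise the inclusion $\s_1\to\s$ embeds the dormant $\fsl_2$-opers into $\Opm_\g$. For $p\geq5$, the projective line with three marked points carries more than one dormant $\fsl_2$-oper (cf.\ \cite[Introduction, Theorem 1.3]{Moc}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Choose $b$ with $1\leq b\leq(p-1)/2$ and $n\equiv\pm b\pmod p$. The core of $\fsl_n$ is that of $\fsl_b$, which has the labels $1,\dots,b-1$. With Theorem \ref{t:ff}, this gives the first assertion. It remains to find the automorphisms $\theta$ of this core. For $b\leq2$ there is only the identity.

Let $b\geq3$. In $\fsl_b$, the space $M_j$ is spanned by the matrix $e^j$, so $\theta_j$ is a scalar. We have $\theta_1=1$, and $\theta_2^2=1$ by Lemma \ref{l:index} (ii). For $2\leq j\leq b-2$ the triple $(2,j,j+1)$ is admissible, and $[[f,e^2],e^j]=-4j\,e^{j+1}$. Hence $\theta_{j+1}=\theta_2\theta_j$, and there are at most two automorphisms.

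Passing to the dual oper is induced by the involution $T\mapsto-T^*$ of $\fsl_n$, which fixes $e$, $h$, $f$. Choose the blocks inside its eigenspaces. It then acts on $w$ by the corresponding signs. Its fixed algebra $\fo_n$ has only odd labels, so it acts by $-1$ on $M_2$. It is therefore the nontrivial automorphism.
\end{proof}

\subsection{}\label{ss:nonreg}
Further dualities appear when $f$ is allowed to be non-regular.

\begin{cor}\label{c:nonreg}\leavevmode
\begin{itemize}
\item[(i)] For $4\leq l\leq(p-1)/2$, dormant $\fso_{2l}$-opers correspond canonically to dormant $\fsp_{2p-2l}$-opers whose type $f$ has the partition $(p-1,\,p-2l+1)$.
\item[(ii)] For $p=29$, minimal $E_8$-opers correspond canonically to dormant $E_8$-opers of the subregular type $E_8(a_1)$.
\end{itemize}
\end{cor}

\begin{proof}
Both non-regular elements are distinguished and satisfy $f^{[p]}=0$. By Theorem \ref{t:ff} and \S\,\ref{ss:ver}, it suffices to compare Lie algebras in $\mathrm{Ver}_p$.

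(i) Tensoring with $J_{p-1}$ carries $J_{2l-1}\oplus J_1$ to $J_{p-2l+1}\oplus J_{p-1}$. It turns the symmetric form into an alternating one, and it preserves the algebra of skew endomorphisms.

(ii) We use \cite[Theorem 1 and the paragraph following it]{New}. It concerns simple Lie algebras in $\mathrm{Ver}_p$ of length at most three which are not superalgebras, and which contain $\fsl_2$ acting in the standard way on each simple summand. It states that each of these is the image of the Lie algebra of a simple group under a principal $\mathrm{SL}_2$, with the sole exception of the image of $E_8$ under $E_8(a_1)$ for $p=29$.

The regular core of $E_8$ at $p=29$ has the labels $1,7,13$. It is simple, because a nonzero ideal contains $\s_1$ by Lemma \ref{l:index} (ii), and then contains everything. By the lists above, no regular core of a group with Coxeter number at most $29$ has these labels. So it is the exception.
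\end{proof}

\section{Duality for $\mathrm{GL}_n$-opers with arbitrary $p$-curvature}\label{s:GL}

In this last section $p$ is any prime, and we prove Theorem \ref{D}.

\subsection{}
Let $\cD$ be the sheaf of logarithmic crystalline differential operators on a curve $X/S$, filtered by order. A \emph{$\mathrm{GL}_n$-oper generated by a line bundle $\cB$} is a vector bundle $\cF$ with a logarithmic connection and a map $\cB\to\cF$, such that the induced map $\cD^{<n}\otimes\cB\to\cF$ is an isomorphism. The images $\cF^{<i}$ of $\cD^{<i}\otimes\cB$ form its oper filtration.

Let $\chi$ be as in the Introduction; horizontality refers to the canonical connection on the Frobenius pull-back $\Omega^{\otimes pi}$. Then $\Op_{n,\cB,\chi}(X)$ is the set of isomorphism classes of such opers with $\chi(\Psi)=0$. For any oper one may take $\chi$ to be the characteristic polynomial of $\Psi$, whose coefficients are horizontal.

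\begin{thm}[= Theorem \ref{D}]
For $0\leq n\leq mp$ there is a bijection
\[
\Op_{n,\cB,\chi}(X)\to\Op_{mp-n,\cB^\star,\chi^\star}(X),\qquad\cF\mapsto\cF^\star .
\]
It is compatible with base change and \'etale pull-back, and satisfies $\cF^{\star\star}\cong\cF$. At a marked point $\sigma$,
\[
\det(x-\Res_\sigma\cF)\cdot\det(x+\Res_\sigma\cF^\star)=(\sigma^*\chi)(x^p-x).
\]
\end{thm}

\begin{proof}
In a frame, $\zeta:=\partial^p-c\,\partial$ is central in $\cD$ and acts as the $p$-curvature. The $a_i$ become functions killed by $\partial$. So $\chi(\zeta)$ is central and monic of order $mp$. In the frame $u\partial$ it is multiplied by $u^{mp}$. Hence
\[
\cP_{\cB,\chi}:=(\cD/\chi(\zeta)\cD)\otimes\cB
\]
is well defined, and it is a $\mathrm{GL}_{mp}$-oper generated by $\cB$. We abbreviate it to $\cP$. Each $\cF\in\Op_{n,\cB,\chi}(X)$ is a quotient of $\cP$. Taking the kernel identifies $\Op_{n,\cB,\chi}(X)$ with the set of subbundles $\cK\subseteq\cP$ that are stable under the connection and complementary to $\cP^{<n}$.

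The dual $\cP^\vee$ is an oper generated by $(\cP/\cP^{<mp-1})^\vee=\cB^\star$, and $(\cP^\vee)^{<mp-n}$ is the annihilator of $\cP^{<n}$. Its $p$-curvature is minus the transpose of that of $\cP$, so it is annihilated by $\chi^\star$. The resulting surjection $\cP_{\cB^\star,\chi^\star}\to\cP^\vee$ is an isomorphism, since the ranks agree. Thus $\cK\mapsto\cK^\perp$ gives the required bijection, with $\cF^\star=\cK^\vee$.

Applying the construction twice identifies $\cP$ with $\cP^{\vee\vee}$ by a horizontal map. On $\cB$, and hence everywhere, this map is $(-1)^{mp-1}$ times the usual one. So $\cF^{\star\star}\cong\cF$.

Finally, the residue of $\cP$ at $\sigma$ is locally multiplication by $x$ on $\cO_S[x]/\bigl((\sigma^*\chi)(x^p-x)\bigr)$. The last assertion follows from the exact sequence $0\to\cK\to\cP\to\cF\to0$.
\end{proof}

\begin{rema}
For $\chi(y)=y$ this is the construction of \cite[\S\,4]{Wak1}, and the residue formula is the rule given there for the exponents. Twisting $\cF$ by a flat line bundle with zero $p$-curvature twists $\cF^\star$ by its dual. So the construction descends to dormant $\fsl_n$-opers on all curves, and is canonical in our sense. By Theorem \ref{A}, the duality of \cite{Wak1} and its composite with passing to the dual oper are the only canonical isomorphisms between dormant $\fsl_n$-opers and dormant $\fsl_{p-n}$-opers.
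\end{rema}

\begin{thebibliography}{Wak4}

\bibitem[BD]{BD} A.~Beilinson, V.~Drinfeld, \emph{Opers}, arXiv:math/0501398.

\bibitem[CEN]{CEN} K.~Coulembier, P.~Etingof, J.~Newton, \emph{Finite symmetric algebras in tensor categories and Verlinde categories of algebraic groups}, arXiv:2502.10598.

\bibitem[DS]{DS} V.~Drinfeld, V.~Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. 30 (1985).

\bibitem[Hos]{Hos} Y.~Hoshi, \emph{A note on dormant opers of rank $p-1$ in characteristic $p$}, Nagoya Math. J. 235 (2019).

\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Nilpotent orbits in representation theory}, in: Lie Theory, Progr. Math. 228, Birkh\"auser, 2004.

\bibitem[JP]{JP} K.~Joshi, C.~Pauly, \emph{Hitchin--Mochizuki morphism, opers and Frobenius-destabilized vector bundles over curves}, Adv. Math. 274 (2015).

\bibitem[Moc]{Moc} S.~Mochizuki, \emph{Foundations of $p$-adic Teichm\"uller theory}, AMS/IP Stud. Adv. Math. 11, 1999.

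\bibitem[New]{New} J.~Newton, \emph{Small Lie algebras in the Verlinde category}, arXiv:2608.10585.

\bibitem[Ost]{Ost} V.~Ostrik, \emph{On symmetric fusion categories in positive characteristic}, arXiv:1503.01492.

\bibitem[Pre]{Pre} A.~Premet, \emph{Nilpotent orbits in good characteristic and the Kempf--Rousseau theory}, J. Algebra 260 (2003), 338--366.

\bibitem[Ric]{Ric} S.~Riche, \emph{Kostant section, universal centralizer, and a modular derived Satake equivalence}, Math. Z. 286 (2017).

\bibitem[Sel]{Sel} G.~B.~Seligman, \emph{Modular Lie algebras}, Springer, 1967.

\bibitem[Ste]{Ste} D.~I.~Stewart, \emph{On the minimal modules for exceptional Lie algebras: Jordan blocks and stabilisers}, arXiv:1508.02918.

\bibitem[Wak1]{Wak1} Y.~Wakabayashi, \emph{Duality for dormant opers}, arXiv:1507.00624.

\bibitem[Wak2]{Wak2} Y.~Wakabayashi, \emph{A theory of dormant opers on pointed stable curves}, Ast\'erisque 432 (2022).

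\bibitem[Wak3]{Wak3} Y.~Wakabayashi, \emph{Differential modules and dormant opers of higher level}, arXiv:2201.11266.

\bibitem[Wak4]{Wak4} Y.~Wakabayashi, \emph{Duality for dormant opers of classical types B and C}, arXiv:2605.17981.

\end{thebibliography}

\end{document}
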